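\documentclass[10pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\sP}{s_{\mathrm P}}
\newcommand{\sC}{s_{\mathrm C}^{\mathrm{ex}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A sharp threshold for plant--consumer waves]{A Sharp Threshold for Uniqueness and Global Stability of Waves in Plant--Consumer Reaction--Diffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K57, 35C07, 35B40}
\keywords{Traveling waves; uniqueness; global stability; plant--consumer models; Lotka--Volterra competition; unequal diffusion.}

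\begin{abstract}
We study the extinction-to-coexistence waves of a system of $N$ competing plants and $N$ consumers, with no relation among the $2N$ diffusion coefficients. Let $s_{\mathrm P}$ be the minimal plant speed and $\widehat K$ the interaction matrix with reweighted grazing entries. If the spectral radius satisfies $\rho(\widehat K)^2+s_{\mathrm P}^2/s^2<1$, then a wave of speed $s$ in the known existence window is determined by the amplitudes of its plant tails, and it attracts every front-like solution with those tails. The threshold is sharp. Just beyond it there are weakly interacting communities with two different waves of the same speed and amplitudes. For the classical $N$-species competition system the criterion reads $s>s_{\mathrm P}/\sqrt{1-\rho(K)^2}$. Stability follows from an optimal $L^1$ estimate for Fisher--KPP fronts in a variable environment. Nonuniqueness follows from a chain of plants in which each front amplifies the displacement of the preceding one.
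\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

When vegetation recolonizes bare ground, several plant species may advance together, followed by the herbivores that feed on them. Models describe this advance by a traveling wave. A wave is only a particular solution, however. It predicts what will be observed only if other solutions approach it. For the scalar Fisher--KPP equation this is classical: the exponential tail of the initial datum selects a wave, and the solution converges to it \cite{Kam76,Uch78}. A community has no comparison principle, and the corresponding question is the following.

\begin{quote}
Do the leading edges of the plants determine the whole invasion front, including the positions of all plants and consumers behind them?
\end{quote}

We address it for the model of Chen, Hsiao, Hung, Li and Wang \cite{CHHLW},
\begin{equation}\label{eq:system}
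\left\{
\begin{aligned}
\partial_tu_i&=d_i\partial_{xx}u_i+r_iu_i\Big(1-u_i-\kappa_{ii}v_i-\sum_{j\ne i}\kappa_{ij}u_j\Big),\\
\partial_tv_i&=D_i\partial_{xx}v_i+e_iv_i(u_i-v_i),
\end{aligned}\right.\qquad i=1,\dots,N.
\end{equation}
Here $d_i,D_i,r_i,e_i,\kappa_{ii}>0$ and $\kappa_{ij}\ge0$. As in that paper, $K=(\kappa_{ij})$ satisfies the weak-interaction condition
\begin{equation}\label{eq:weak}
\|K\|_\infty<1,\qquad\text{that is,}\qquad \sigma_i:=1-\sum_j\kappa_{ij}>0\quad\text{for all }i.
\end{equation}
The coexistence state is $E^*=(u^*,u^*)$ with $u^*=(I+K)^{-1}\one$. A \emph{wave of speed $s$} is a strictly positive solution $(U,V)(\xi)$, $\xi=x+st$, that tends to $0$ at $-\infty$ and to $E^*$ at $+\infty$. By \cite[Theorem 1.1]{CHHLW}, waves exist whenever
\begin{equation}\label{eq:window}
\sP:=\max_i2\sqrt{d_ir_i}<s<\sC:=\min_i2\sqrt{D_ie_i\sigma_i}.
\end{equation}
They are obtained from a fixed-point theorem, which gives neither uniqueness nor stability.

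The main obstacle is the presence of different diffusion coefficients. Each equation has its own natural weight, $e^{-s\xi/d_i}$ or $e^{-s\xi/D_i}$, and in general no exponential weight suits all of them. In addition, a consumer has no linear growth at extinction, so its position cannot be read off from its tail.

For $s$ in \eqref{eq:window}, set
\[
\lambda_i=\frac{s-\sqrt{s^2-4d_ir_i}}{2d_i},\qquad
\Lambda_i=\frac{s}{\sqrt{s^2-4d_ir_i}},\qquad
\eta_i=\sigma_i-\frac{s^2}{4D_ie_i}>0,
\]
and $\Lambda=\operatorname{diag}(\Lambda_i)$. Every wave has \emph{amplitudes}
\[
A_i=\lim_{\xi\to-\infty}e^{-\lambda_i\xi}U_i(\xi)\in(0,\infty);
\]
see Section~\ref{sec:cauchy}. Let $\widehat K$ be the matrix obtained from $K$ by replacing $\kappa_{ii}$ with $C_0\eta_i^{-4}\kappa_{ii}$, where $C_0\ge1$ is the absolute constant of Proposition~\ref{prop:L1}. Write $\rho$ for the spectral radius. We show that the question above has a positive answer when
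\begin{equation}\label{eq:main}
\boxed{\ \rho(\widehat K)^2+\frac{\sP^2}{s^2}<1\ }
\end{equation}
and that the constant $1$ cannot be increased.

Call continuous initial data $(u^0,v^0):\R\to[0,1]^{2N}$ \emph{admissible with amplitudes $A\in(0,\infty)^N$} if, for some $\alpha>0$ and every $i$,
\[
u_i^0>0,\qquad \liminf_{x\to+\infty}u_i^0>0,\qquad \lim_{x\to-\infty}e^{-\lambda_ix}u_i^0=A_i,\qquad
v_i^0\not\equiv0,\qquad v_i^0=O(e^{\alpha x})\ \text{ as }x\to-\infty.
\]
The data need not be close to a wave, and the consumers may have compact support.

\begin{theorem}[Uniqueness and global stability]\label{thm:stable}
Assume \eqref{eq:weak}, \eqref{eq:window} and $\rho(\widehat K\Lambda)<1$; the last condition follows from \eqref{eq:main}. Then for every $A\in(0,\infty)^N$ there is exactly one wave $(U,V)$ of speed $s$ with amplitudes $A$. Every solution of \eqref{eq:system} whose data are admissible with amplitudes $A$ satisfies
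\[
(u,v)(\xi-st,t)\longrightarrow(U,V)(\xi)\qquad\text{as }t\to\infty,
\]
uniformly on each half-line $\xi\le R$. The convergence is uniform on $\R$ if $\liminf_{x\to+\infty}v_i^0>0$ for all $i$.
\end{theorem}

Thus the waves of speed $s$ form, modulo translation, a family with exactly $N-1$ parameters. The consumers forget their initial positions and settle at distances determined by the plants.

The proof avoids exponential weights. We show that changing the growth rate of a Fisher--KPP front by a function $\delta$, at fixed amplitude, changes the front by at most $\Lambda_i\|\delta\|_{L^1}$ in $L^1$. A similar bound holds for the consumer attached to it. Since the norm is the same for every species, these estimates can be composed along any interaction network.

One might expect that \eqref{eq:main} is an artifact of this method and that \eqref{eq:weak} alone suffices. This is false.

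\begin{theorem}[Nonuniqueness beyond the threshold]\label{thm:sharp}
Let $\kappa,\omega\in(0,1)$ satisfy $\kappa^2+\omega^2>1$. There exist $N$, coefficients satisfying \eqref{eq:weak}, and a speed $s$ in \eqref{eq:window} such that
\[
\rho(K)\le\rho(\widehat K)<\kappa,\qquad \sP=\omega s,
\]
and such that \eqref{eq:system} has two different waves of speed $s$ with the same amplitudes. They lie in disjoint order intervals, each of which is positively invariant in the moving frame.
\end{theorem}

The two waves are not translates of each other, since translation changes the amplitudes. In the example, displacing the front of one plant displaces the front of the next, and the displaced biomass is multiplied by nearly $\kappa/\sqrt{1-\omega^2}>1$. A widely dispersing plant carries the amplified signal back to the head of the chain. The front can then remember its history, although the state behind it is always $E^*$.

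Deleting the consumers gives a fully explicit result for the classical competition system
\begin{equation}\label{eq:LV}
\partial_tu_i=d_i\partial_{xx}u_i+r_iu_i\Big(1-u_i-\sum_{j\ne i}\kappa_{ij}u_j\Big),\qquad i=1,\dots,N.
\end{equation}
Here we put $\kappa_{ii}=0$.

\begin{corollary}[A critical speed for uniqueness]\label{cor:LV}
Let $\|K\|_\infty<1$ and
\[
s>\frac{\sP}{\sqrt{1-\rho(K)^2}}.
\]
For each $A\in(0,\infty)^N$, system \eqref{eq:LV} has exactly one wave from $0$ to $u^*$ with speed $s$ and amplitudes $A$. It attracts, uniformly on $\R$, every solution with admissible data of amplitudes $A$. For every $\kappa\in(0,1)$ and every $c\in(1,(1-\kappa^2)^{-1/2})$, uniqueness fails at $s=c\,\sP$ for some system with $\|K\|_\infty<1$ and $\rho(K)<\kappa$.
\end{corollary}

We stress what is sharp and what is not. The dependence on competition and on $\sP/s$ is optimal over the class of all systems. The grazing weight $C_0\eta_i^{-4}$ is independent of $N$ and of the ratios of the diffusion coefficients, but we do not claim that it is optimal. It requires grazing to be weak compared with the margin $\eta_i$. We do not treat $s=\sP$ or compactly supported plant data.

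Existence of waves for weakly competing species goes back to Tang and Fife \cite{TF80} and to Ahmad and Lazer \cite{AL91}. Convergence to waves without a comparison principle has been proved by an entropy method when the diffusion coefficients are equal \cite{GS23}. Unequal coefficients are allowed in the theory of multiple invasion fronts \cite{GL19,LLL21}, surveyed in \cite{LWY26}, which concerns spreading speeds rather than profiles. To our knowledge, no uniqueness or global stability theorem was available for these waves with general $N$ and unrestricted diffusion coefficients, and nonuniqueness at fixed amplitudes under \eqref{eq:weak} had not been observed.

Several ingredients are borrowed. Enclosing a nonmonotone system between coupled upper and lower solutions is classical \cite{Pao92}, and closing the enclosure by a gain estimate is the small-gain idea of \cite{AS03}. Each consumer profile is a forced wave in the sense of \cite{BF18}; the degenerate case is studied in \cite{TWW26}. The sharp-front limit of Section~\ref{sec:sharp} is a stationary form of the geometric optics approximation \cite{Fre85,ES89}. The new points are Proposition~\ref{prop:L1} and the amplifying chain.

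\section{Scalar profiles and an $L^1$ estimate for $\sP<s<\sC$}\label{sec:scalar}

We consider one plant and its consumer, and drop the index. Fix $\sigma\in(0,1]$ and $s>2\sqrt{dr}$, and put
\[
b_*=\sqrt{s^2-4dr},\qquad \lambda=\frac{s-b_*}{2d},\qquad \Lambda=\frac s{b_*},\qquad \theta=\frac{s^2}{4De}.
\]
In statements about the consumer we assume $\eta:=\sigma-\theta>0$. An \emph{environment} is a piecewise continuous function $m$ with $\sigma\le m\le1$ and $1-m\le Ce^{\nu\xi}$ for some $C,\nu>0$. We study
\begin{align}
dU''-sU'+rU(m-U)&=0,\label{eq:U}\\
DV''-sV'+eV(U-V)&=0.\label{eq:V}
\end{align}
A \emph{plant profile of amplitude $A$} is a solution of \eqref{eq:U} with $0<U\le1$ and $e^{-\lambda\xi}U\to A>0$ at $-\infty$. A \emph{consumer profile over $U$} is a solution of \eqref{eq:V} with $0<V\le1$ that decays exponentially at $-\infty$.

\subsection{Logarithmic derivatives}

\begin{lemma}\label{lem:riccati}
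Let $U$ solve \eqref{eq:U} with $0<U\le1$, and put $q=U'/U$. Then $|q|\le s/d+\sqrt{r/d}$, and
\begin{enumerate}
\item[(a)] $q\le\lambda-\beta U$, where $\beta=b_*r/(2s^2)$;
\item[(b)] $q\ge\frac r{2s}(\sigma-U)$ wherever $U<\sigma$;
\item[(c)] $0\le\lambda-q(\xi)\le\frac rd\int_\xi^\infty e^{-b_*(y-\xi)/d}\,(1-m+U)(y)\,dy$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:riccati}
dq'=sq-dq^2-r(m-U).
\end{equation}
Since $|m-U|\le1$, a solution that violates the bound on $|q|$ blows up in one of the two directions.

(a) Note that $sq-dq^2-r=b_*(q-\lambda)-d(q-\lambda)^2$. Hence, at a point where $q=\lambda-\beta U$,
\[
d(q+\beta U)'\ge U(r-b_*\beta-2d\beta^2)\ge U\Big(r-\frac r2-\frac r8\Big)>0.
\]
If (a) fails at one point, it therefore fails at all later points. As $\lambda\ge r/s\ge2\beta$, this gives $q\ge\lambda/2$ there, and $U$ is unbounded.

(b) Put $y=q-\frac r{2s}(\sigma-U)$. Where $y<0$ and $U<\sigma$, equation \eqref{eq:riccati} and $4dr<s^2$ give $dy'\le sy$. Moreover $U'<\frac r{2s}U(\sigma-U)$ there, so $U$ cannot reach $\sigma$. Thus both inequalities persist and $y\to-\infty$, which is impossible.

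(c) The bounded function $y=\lambda-q\ge0$ satisfies $dy'=(s-d\lambda-dq)y-r(1-m+U)$, and $s-d\lambda-dq\ge b_*$. Integrate from $+\infty$.
\end{proof}

By (b), a plant profile crosses each level below $\sigma$ exactly once, and $\liminf_{+\infty}U\ge\sigma$. The bound on the logarithmic derivative also holds for consumer profiles, with $(D,e)$ in place of $(d,r)$.

\subsection{Upper and lower solutions}\label{sec:barriers}

Fix $0<\alpha<\min\{\nu,\lambda,b_*/d\}$, so that $d(\lambda+\alpha)^2-s(\lambda+\alpha)+r<0$. For $A'>0$ and $B\ge0$,
\[
\overline\varphi=\min\{1,A'e^{\lambda\xi}+Be^{(\lambda+\alpha)\xi}\}
\]
is an upper solution of \eqref{eq:U}. Let $\underline\varphi$ equal $A'e^{\lambda\xi}-Be^{(\lambda+\alpha)\xi}$ up to the maximum point of this function, and let it be constant afterwards. For large $B$ it is a lower solution. Indeed, the term containing $B$ absorbs the loss $r\underline\varphi(1-m+\underline\varphi)$ on the left, and the constant is smaller than $\sigma$. These statements use only the bounds on $m$, so they also hold for time-dependent environments.

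For the consumer, $\min\{1,Ce^{\nu\xi}\}$ is an upper solution if $0<\nu\le s/D$ and $U$ lies below it. Put $L=2\pi\sqrt{D/(e\eta)}$ and
\[
\chi_y(\xi)=\frac\eta4\,e^{s(\xi-y-L)/(2D)}\sin\frac{\pi(\xi-y)}L\quad\text{on }[y,y+L],
\]
with $\chi_y=0$ elsewhere. On its support, $D\chi_y''-s\chi_y'=-e(\theta+\eta/4)\chi_y$. Suppose that the plant density is at least $\theta+\eta/2$ there. Then $k(t)\chi_y$ is a lower solution of the parabolic consumer equation whenever $k'=\frac{e\eta}4k(1-k)$ and $0<k\le1$. Consequently every positive solution satisfies
\begin{equation}\label{eq:bump}
\liminf_{t\to\infty}v(\cdot,t)\ge\chi_y.
\end{equation}

These barriers give a plant profile for each $A>0$, and a consumer profile over it. By \eqref{eq:bump}, every consumer profile is bounded away from zero on each half-line $[R,\infty)$. Since $U-V$ is integrable at $-\infty$, \cite[Lemma 5.2]{CHHLW} gives
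\begin{equation}\label{eq:Vtail}
V\sim ce^{s\xi/D}\ \text{ with }c>0,\qquad V'/V\to s/D\qquad(\xi\to-\infty).
\end{equation}

The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $Y$ be a plant profile of amplitude $A$ in the environment $m$. Let $y:\R^2\to(0,1]$ solve
\[
y_t=dy_{\xi\xi}-sy_\xi+ry(\widetilde m(\xi,t)-y),
\]
with $\widetilde m$ bounded. Assume that $\inf_{\xi\ge R,\,t\in\R}y>0$ for every $R$, and that $e^{-\lambda\xi}y\to A$ as $\xi\to-\infty$, uniformly in $t$. Then $\widetilde m\le m$ implies $y\le Y$, and $\widetilde m\ge m$ implies $y\ge Y$.

The same holds if $Y$ is a consumer profile over $U$, with $(d,r,m)$ replaced by $(D,e,U)$ and the condition at $-\infty$ replaced by $y\le Ce^{\nu\xi}$ for some $C,\nu>0$.
\end{lemma}

Thus the profiles are unique. We denote them by $\cP_A[m]$ and $\cC[U]$. Both maps preserve order. If environments converge almost everywhere with uniform constants $C,\nu$, then their plant and consumer profiles converge locally uniformly, by compactness, the barriers above, and uniqueness.

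\subsection{The $L^1$ estimate}

\begin{proposition}\label{prop:L1}
There is an absolute constant $C_0\ge1$ with the following property. Let $m_0\le m_1$ be environments, and put $\delta=m_1-m_0$, $U_k=\cP_A[m_k]$ and $V_k=\cC[U_k]$. Then
\begin{equation}\label{eq:L1}
\|U_1-U_0\|_{L^1}\le\Lambda\|\delta\|_{L^1},\qquad
\|V_1-V_0\|_{L^1}\le C_0\eta^{-4}\Lambda\|\delta\|_{L^1}.
\end{equation}
Even if $\delta\notin L^1(\R)$, both inequalities hold for the norms over $(-\infty,X)$, $X\ge0$, up to an additive constant independent of $X$.
\end{proposition}

\begin{proof}
In Steps 1--3 we assume that $\delta$ vanishes for large $\xi$.

\medskip\noindent\emph{Step 1: reduction to linear equations.}
By \eqref{eq:riccati} and Lemma~\ref{lem:riccati}(a), the function $Z=\log(U_1/U_0)$ satisfies $dZ''-\widetilde bZ'\ge-r\delta$ with $\widetilde b\ge b_*$. Also $Z'$ is bounded and $Z(-\infty)=0$. Two integrations give
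\begin{equation}\label{eq:logbound}
0\le Z(\xi)\le\frac r{b_*}\int_\R\min\{1,e^{-b_*(y-\xi)/d}\}\,\delta(y)\,dy.
\end{equation}
This inequality does not use the assumption on the support of $\delta$.

For $t\in[0,1]$ let $U_t=\cP_A[m_0+t\delta]$ and $V_t=\cC[U_t]$. By \eqref{eq:logbound}, $t\mapsto\log U_t$ is Lipschitz in the supremum norm. The same is true of $\log V_t$. To see this, take $t<t'$ and put $Z=\log(V_{t'}/V_t)\ge0$ and $P=V_tV_{t'}e^{-s\xi/D}$. Then
\[
D(PZ')'=eP\big[(V_{t'}-V_t)-(U_{t'}-U_t)\big].
\]
By \eqref{eq:Vtail}, $P$ decays exponentially at both ends. Hence
\[
\int P(V_{t'}-V_t)=\int P(U_{t'}-U_t)=O(t'-t),
\]
and the equation gives $Z=O(t'-t)$ locally uniformly. This bound extends to $+\infty$ by the maximum principle, because $V_t$ is bounded below there. It extends to $-\infty$ because one integration gives $Z'\ge-C(t'-t)e^{\lambda\xi}$ for $\xi\le0$.

Fix $t$ and write $U=U_t$, $V=V_t$. Along a subsequence, the difference quotients of $\log U_t$ and $\log V_t$ converge locally to bounded functions $z,\zeta\ge0$. They solve
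\begin{align}
dz''-bz'-rUz&=-r\delta,&b&=s-2dU'/U,\label{eq:z}\\
D\zeta''-B\zeta'-eV\zeta&=-e\phi,&B&=s-2DV'/V,\label{eq:zeta}
\end{align}
where $\phi=Uz$. By \eqref{eq:logbound}, $z(-\infty)=0$ and $z\le(r/b_*)\|\delta\|_{L^1}$. It suffices to prove
\begin{equation}\label{eq:linear}
\int Uz\le\Lambda\|\delta\|_{L^1},\qquad \int V\zeta\le C_0\eta^{-4}\Lambda\|\delta\|_{L^1}.
\end{equation}
Indeed, \eqref{eq:linear} bounds almost everywhere the derivatives of the Lipschitz functions $t\mapsto\int_{-X}^XU_t$ and $t\mapsto\int_{-X}^XV_t$, for every $X$.

\medskip\noindent\emph{Step 2: the plant.}
Let $q=U'/U$ and $m=m_0+t\delta$. Put
\[
J=s+\frac{dr}s\,U,
\]
and let $G$ be the bounded solution of $dG'+bG=J$. It exists because $b\ge b_*$. Lemma~\ref{lem:riccati}(a) gives
\[
b\ge b_*+2d\beta U=J/\Lambda,
\]
so that $0\le G\le\Lambda$.

Next let $H=G-1-dq/s$. By \eqref{eq:riccati}, $dq'+bq=2sq-3dq^2-r(m-U)$. Therefore
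\[
dH'+bH=J-b-\frac ds(dq'+bq)=\frac{3d^2}s\,q^2+\frac{dr}s\,m\ge0.
\]
Since $H$ is bounded, $H\ge0$. Equivalently, $J'\le rU(G-1)$. Equation \eqref{eq:z} now yields
\[
(dGz'-Jz)'=(rUG-J')z-rG\delta\ge rUz-r\Lambda\delta.
\]
Both $z$ and $z'$ vanish at $\pm\infty$. At $+\infty$ this follows from the maximum principle, since $\delta=0$ and $U$ is bounded below there. Integration proves the first inequality in \eqref{eq:linear}.

\medskip\noindent\emph{Step 3: the consumer.}
Translate so that $U(0)=\theta+\eta/2=\sigma-\eta/2$. By Lemma~\ref{lem:riccati}(b) and the bound on $z$,
\begin{equation}\label{eq:shift}
U\ge\theta+\eta/2\ \text{ on }[0,\infty),\qquad \phi\le hU'\ \text{ on }(-\infty,0],\qquad h:=4\Lambda\eta^{-1}\|\delta\|_{L^1}.
\end{equation}
Put $E=h+\|\phi\|_{L^1}$. By Step 2, $E\le5\Lambda\eta^{-1}\|\delta\|_{L^1}$, so it remains to show that
\begin{equation}\label{eq:goal}
\int V\zeta\le C\eta^{-3}E.
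\end{equation}
In this step $C$ denotes absolute constants. Rescaling $\xi$ multiplies both sides by the same factor, so we may assume $D=e=1$. Then $s<2$, and $Q=V'/V$ satisfies
\[
|Q|\le3,\qquad|Q'|\le16,\qquad|B|\le8,\qquad Q''-BQ'-VQ=-U'.
\]
With $P=V^2e^{-s\xi}$, we have $P(f''-Bf')=(Pf')'$ for any $f$.

\smallskip
\emph{Region I: $\xi\le0$.} By \eqref{eq:shift}, $f=\zeta-hQ$ satisfies $f''-Bf'\ge Vf$. So does $f_+$, in the sense of distributions. Since $Pf_+'\to0$ at $-\infty$, the function $f_+$ is nondecreasing. Integrating $Vf_+\le f_+''+8f_+'$, and using $\int_{-\infty}^0VQ=V(0)\le1$, we obtain
\begin{equation}\label{eq:left}
\int_{-\infty}^0V\zeta\le h+f_+'(0^-)+8f_+(0)\le C\big(h+\zeta(0)+|\zeta'(0)|\big).
\end{equation}
Moreover, either $f(0)\le0$ or $f'(0)\ge0$. Hence
\begin{equation}\label{eq:alt0}
\zeta(0)\le3h\qquad\text{or}\qquad\zeta'(0)\ge-16h.
\end{equation}

\smallskip
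\emph{Region II: where the consumer is still rare.} Let $\xi_1=\inf\{\xi\ge0:V(\xi)\ge\eta/4\}$. On $(0,\xi_1)$, the positive function $Y=\sqrt P$ satisfies $Y''=(\theta-U+V)Y\le-\eta Y/4$. Sturm comparison gives $\xi_1\le2\pi/\sqrt\eta$. Also $Y$ is concave, $|Y'|\le4Y$, and $Y'^2+\eta Y^2/4$ is nondecreasing wherever $Y'\le0$. It follows that
\begin{equation}\label{eq:Pratio}
P(y)\le C\eta^{-1}P(\xi)\qquad(0\le y\le\xi\le\xi_1).
\end{equation}
We claim that at every $\xi\in[0,\xi_1]$,
\begin{equation}\label{eq:alt}
\zeta(\xi)\le3h\qquad\text{or}\qquad\zeta'(\xi)\ge-C\eta^{-1}E.
\end{equation}
Suppose that $\zeta(\xi)>3h$. Let $y$ be the left endpoint of the component of $\{\zeta>3h\}\cap[0,\xi_1]$ containing $\xi$. Either $\zeta(y)=3h$ and $\zeta'(y)\ge0$, or $y=0$ and the second alternative in \eqref{eq:alt0} holds. In both cases $\zeta'(y)\ge-16h$. Integrating $(P\zeta')'\ge-P\phi$ over $(y,\xi)$ and using \eqref{eq:Pratio} proves the claim.

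\smallskip
\emph{Region III: $\xi\ge\xi_1$.} Here $V\ge\eta/4$. Otherwise there is a point where $V<\eta/4$ and $V'<0$; then $V''<0$ from that point on, and $V$ reaches zero. Set $\gamma=\eta/36$, so that $\gamma^2+8\gamma\le\eta/4$, and define
\[
\overline\zeta(\xi)=\frac{CE}{\gamma\eta}e^{-\gamma(\xi-\xi_1)}
+\frac1{2\gamma}\int_{\xi_1}^\infty\big(e^{-\gamma|\xi-y|}+e^{-\gamma(\xi+y-2\xi_1)}\big)\phi(y)\,dy.
\]
Since $-\overline\zeta''+\gamma^2\overline\zeta=\phi$ and $|\overline\zeta'|\le\gamma\overline\zeta$, this is an upper solution of \eqref{eq:zeta}. Furthermore, $\overline\zeta(\xi_1)\ge3h$ and $\overline\zeta'(\xi_1)=-C\eta^{-1}E$. Under either alternative in \eqref{eq:alt} at $\xi_1$, the maximum principle gives $\zeta\le\overline\zeta$. Hence
\[
\sup_{[\xi_1,\infty)}\zeta\le C\eta^{-2}E,\qquad \int_{\xi_1}^\infty V\zeta\le C\eta^{-3}E.
\]

By \eqref{eq:alt} and the bound on $\xi_1$, we also have $\zeta\le C\eta^{-2}E$ on $[0,\xi_1]$. Equation \eqref{eq:zeta} on $[0,1]$ then gives $|\zeta'(0)|\le C\eta^{-2}E$. Together with \eqref{eq:left}, these bounds prove \eqref{eq:goal}.

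\medskip\noindent\emph{Step 4: general $\delta$.}
Let $U^X,V^X$ be the profiles for $m_0+\delta\one_{(-\infty,X)}$. Steps 1--3 bound $U^X-U_0$ and $V^X-V_0$ in terms of $\int_{-\infty}^X\delta$. Letting $X\to\infty$ and using Fatou's lemma proves \eqref{eq:L1}.

For the last assertion, \eqref{eq:logbound} gives $0\le U_1-U^X\le Ce^{-b_*(X-\xi)/d}$ for $\xi\le X$. On $[0,X]$, the function $Z=\log(V_1/V^X)$ is bounded independently of $X$ and solves
\[
DZ''-\widetilde BZ'-e\widetilde VZ=-e(U_1-U^X),
\]
with $\widetilde B$ bounded and $\widetilde V\ge\inf_{[0,\infty)}V_0>0$. Hence $Z\le C(e^{-\gamma\xi}+e^{-\gamma(X-\xi)})$ on $[0,X]$, for some $C,\gamma>0$ independent of $X$. Since $V_1$ is integrable at $-\infty$, the integrals of $U_1-U^X$ and $V_1-V^X$ over $(-\infty,X)$ are bounded independently of $X$.
\end{proof}

\section{Asymptotic behavior for $\rho(\widehat K\Lambda)<1$}\label{sec:cauchy}

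We work in the coordinates $(\xi,t)$. The state behind the front is identified by a version of the shrinking-box argument of \cite[Lemma 3.2]{CHHLW}.

\begin{lemma}\label{lem:box}
Under \eqref{eq:weak}, an entire solution of \eqref{eq:system} with values in $[c,1]^{2N}$, $c>0$, equals $E^*$.
\end{lemma}

\begin{proof}
Let bars denote suprema and infima over $\R^2$. Comparison with logistic equations started at time $-\infty$ gives $\underline u_i\le\underline v_i\le\overline v_i\le\overline u_i$ and
\[
1-(K\overline u)_i\le\underline u_i\le\overline u_i\le1-(K\underline u)_i.
\]
Thus $\|\overline u-\underline u\|_\infty\le\|K\|_\infty\|\overline u-\underline u\|_\infty$, and the solution is the constant $E^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Since $\Lambda_i\le(1-\sP^2/s^2)^{-1/2}$, condition \eqref{eq:main} implies $\rho(\widehat K\Lambda)<1$. Consider two solutions, possibly identical, whose data are admissible with amplitudes $A$.

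\medskip\noindent\emph{Step 1: bounds uniform in time.}
Both solutions take values in $[0,1]^{2N}$. The upper solutions of Section~\ref{sec:barriers} give $u_i,v_i\le Ce^{\nu\xi}$ for some $C,\nu>0$ and all $t\ge0$. Hence
\[
m_i=1-\kappa_{ii}v_i-\sum_{j\ne i}\kappa_{ij}u_j
\]
satisfies the bounds of an environment, with $\sigma=\sigma_i$, uniformly in $t$. For $A'>A_i$ and large $B$ we have $u_i^0\le\overline\varphi$. For $A'<A_i$ and large $B$ we have $u_i^0\ge\underline\varphi$. These inequalities persist. Therefore
\begin{equation}\label{eq:tails}
e^{-\lambda_i\xi}u_i\to A_i\ \text{ as }\xi\to-\infty,\text{ uniformly in }t,\qquad
\inf_{\xi\ge R,\,t\ge0}u_i>0\ \text{ for every }R.
\end{equation}

\medskip\noindent\emph{Step 2: envelopes of the limit set.}
Let $\Omega$ be the set of locally uniform limits of time translates of either solution, with translation times tending to infinity. It is a compact, time-invariant set of entire solutions. Let $\overline u_i(\xi),\underline u_i(\xi),\overline v_i(\xi),\underline v_i(\xi)$ be its upper and lower envelopes. They are Lipschitz by parabolic estimates. Define the environments
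\[
\overline m_i=1-\kappa_{ii}\underline v_i-\sum_{j\ne i}\kappa_{ij}\underline u_j,\qquad
\underline m_i=1-\kappa_{ii}\overline v_i-\sum_{j\ne i}\kappa_{ij}\overline u_j.
\]
By \eqref{eq:tails} and Lemma~\ref{lem:comparison},
\begin{equation}\label{eq:sandU}
\cP_{A_i}[\underline m_i]\le\underline u_i\le\overline u_i\le\cP_{A_i}[\overline m_i].
\end{equation}
In particular, $\underline u_i\ge\sigma_i-\eta_i/4$ for large $\xi$. Thus \eqref{eq:bump} applies for every sufficiently large $y$, and $\underline v_i$ is bounded away from zero near $+\infty$. By compactness of $\Omega$ and the strong maximum principle, $\underline v_i>0$ everywhere. Lemma~\ref{lem:comparison} therefore also gives
\begin{equation}\label{eq:sandV}
\cC\big[\cP_{A_i}[\underline m_i]\big]\le\underline v_i\le\overline v_i\le\cC\big[\cP_{A_i}[\overline m_i]\big].
\end{equation}

\medskip\noindent\emph{Step 3: the envelopes coincide.}
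Let $\Delta_i(X)=\int_{-\infty}^X(\overline m_i-\underline m_i)$, which is finite. We have
\[
\overline m_i-\underline m_i=\kappa_{ii}(\overline v_i-\underline v_i)+\sum_{j\ne i}\kappa_{ij}(\overline u_j-\underline u_j).
\]
By \eqref{eq:sandU}, \eqref{eq:sandV} and the last assertion of Proposition~\ref{prop:L1},
\[
\Delta(X)\le\widehat K\Lambda\,\Delta(X)+C\one
\]
with $C$ independent of $X$. The matrix $(I-\widehat K\Lambda)^{-1}$ is nonnegative, so $\Delta(\infty)$ is finite. Now \eqref{eq:L1} gives $\Delta(\infty)\le\widehat K\Lambda\,\Delta(\infty)$, whence $\Delta(\infty)=0$. By \eqref{eq:sandU} and \eqref{eq:sandV}, $\Omega$ consists of a single stationary solution $(U,V)$.

\medskip\noindent\emph{Step 4: identification and uniqueness.}
The solution $(U,V)$ is positive, tends to $0$ at $-\infty$, and has amplitudes $A$. Its translates toward $+\infty$ converge to $E^*$ by Lemma~\ref{lem:box}. Thus it is a wave, and it does not depend on the admissible data. By Step 1, the convergence is uniform on half-lines $\xi\le R$.

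Conversely, any wave takes values in $(0,1]^{2N}$ by the maximum principle, and decays exponentially at $-\infty$ by \cite[Lemma 5.1]{CHHLW}. By Lemma~\ref{lem:riccati}(c), $\lambda_i-U_i'/U_i$ is integrable at $-\infty$. Hence the wave has positive finite amplitudes and is itself an admissible datum. This proves uniqueness.

\medskip\noindent\emph{Step 5: convergence behind the front.}
Assume that $\liminf_{+\infty}v_i^0>0$ for all $i$. Then $v_i$ is bounded away from zero on $[0,\infty)\times\{1\}$, and by Step 4 also on $\{0\}\times[1,\infty)$. By \eqref{eq:tails}, small constants are lower solutions for $v_i$ in the quadrant $\xi\ge0$, $t\ge1$. All components are therefore bounded away from zero there. Lemma~\ref{lem:box} gives $(u,v)(\xi_k,t_k)\to E^*$ whenever $\xi_k,t_k\to+\infty$. The convergence is thus uniform on $\R$.
\end{proof}

\begin{remark}
The argument also allows some consumers to be left behind. Suppose that $s>\sP$ and that each consumer either has $\eta_i>0$, or has $s\ge2\sqrt{D_ie_i}$ and compactly supported data. In the second case $e^{-s\xi/(2D_i)}v_i$ is a subsolution of the heat equation, so $v_i\to0$ locally uniformly. Steps 1--3 apply with the corresponding diagonal entries of $\widehat K$ set to zero. If $\rho(\widehat K\Lambda)<1$, the solution converges on half-lines to a front that carries exactly the consumers of the first kind.
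\end{remark}

\section{Nonuniqueness for $\kappa^2+\omega^2>1$}\label{sec:sharp}

We take $s=1$ and give every plant $d_ir_i=a:=\omega^2/4$. Then $\sP=\omega$. Let
\[
p(m)=\frac{1-\sqrt{1-4am}}{2a},\qquad0\le m\le1,
\]
be the smaller root of $ap^2-p+m=0$. The function $p$ is increasing and convex, with $p(0)=0$, $p'(0)=1$ and $p'(1)=(1-\omega^2)^{-1/2}$. The hypothesis of Theorem~\ref{thm:sharp} says that
\begin{equation}\label{eq:hyp}
\kappa\,p'(1)>p'(0).
\end{equation}

\subsection{Sharp fronts}

A \emph{sharp plant with offset $x$} has $d=a\varepsilon$, $r=1/\varepsilon$ and amplitude $e^{-p(1)x/\varepsilon}$. Its decay rate is $\lambda=p(1)/\varepsilon$.

\begin{lemma}\label{lem:limit}
Let $m_\varepsilon$ and $m$ be environments with a common $\sigma$ and with $1-m_\varepsilon\le Ce^\xi$. Suppose that $m_\varepsilon\to m$ locally uniformly off a finite set. Let $X$ be the zero of the increasing function
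\begin{equation}\label{eq:phase}
w(\xi)=p(1)(\xi-x)-\int_{-\infty}^\xi\big(p(1)-p(m)\big).
\end{equation}
As $\varepsilon\to0$, the profile $U_\varepsilon$ of the sharp plant in the environment $m_\varepsilon$ converges to $m\one_{(X,\infty)}$, locally uniformly off a finite set. Moreover $U_\varepsilon\le e^{\xi-x}$ for $\varepsilon\le1$.
\end{lemma}

\begin{proof}
The last assertion follows from $U_\varepsilon\le\min\{1,e^{p(1)(\xi-x)/\varepsilon}\}$ and $p(1)\ge1$. Put $Q_\varepsilon=\varepsilon U_\varepsilon'/U_\varepsilon$. Then
\[
\varepsilon\log U_\varepsilon(\xi)=p(1)(\xi-x)-\int_{-\infty}^\xi\big(p(1)-Q_\varepsilon\big).
\]
For small $\varepsilon$, Lemma~\ref{lem:riccati}(c) gives $0\le p(1)-Q_\varepsilon\le C'e^\xi$. Define $X_\varepsilon$ by $U_\varepsilon(X_\varepsilon)=\sigma/2$. By Lemma~\ref{lem:riccati}(b), $Q_\varepsilon\ge\sigma/4$ to the left of $X_\varepsilon$, and $U_\varepsilon\ge\sigma/2$ to its right. These bounds show that $X_\varepsilon$ is bounded. Pass to a subsequence with $X_\varepsilon\to X'$.

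Let $\xi_\varepsilon\to\xi_0$, where $\xi_0\ne X'$ is a continuity point of $m$ outside the exceptional set. Rescale by $\xi=\xi_\varepsilon+\varepsilon y$.

If $\xi_0<X'$, then $U_\varepsilon\to0$, and any limit of $Q_\varepsilon$ is an entire solution of $aQ'=Q-aQ^2-m(\xi_0)$ with values in $[0,p(1)]$. The right-hand side is increasing in $Q$ on that interval, so $Q\equiv p(m(\xi_0))$.

If $\xi_0>X'$, then any limit of $U_\varepsilon$ is an entire solution of $aU''-U'+U(m(\xi_0)-U)=0$ with values in $[\sigma/2,1]$. By the maximum principle it equals $m(\xi_0)$.

Finally, dominated convergence in the formula for $\varepsilon\log U_\varepsilon(X_\varepsilon)$ gives $w(X')=0$. Hence $X'=X$.
\end{proof}

\subsection{The community}

There are $N=2n+1$ plants, with $n$ odd. The timers $T_1,\dots,T_n$ are sharp plants with offsets $y_1<\dots<y_n$. The relays $U_1,\dots,U_n$ are sharp plants with offsets $x_j$. The messenger $W$ has $d=a$, $r=1$ and amplitude $1$. Apart from grazing, their environments are
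\begin{equation}\label{eq:network}
\begin{aligned}
T_j:&\quad1-(1-\tau')T_{j+1}\qquad(T_{n+1}:=0),\\
U_1:&\quad1-\tau W-(1-2\tau)T_1,\\
U_j:&\quad1-\kappa U_{j-1}-(1-\kappa-\tau)T_j\qquad(2\le j\le n),\\
W:&\quad1-\kappa U_n.
\end{aligned}
\end{equation}
Here $\tau$ is small and $\tau'=\tau/n^2$. Every consumer has $D_i=1$, $e_i=1/\tau'$ and $\kappa_{ii}=\varepsilon\le\tau'/2$. With $\tau$ as chosen below, $\sigma_i\ge\tau'/2$ and $\eta_i\ge\tau'/4$. Thus \eqref{eq:weak} and \eqref{eq:window} hold.

The only cycle among different plants is $W\to U_1\to\dots\to U_n\to W$. Hence, for $\tau<\kappa$,
\begin{equation}\label{eq:radius}
\rho(\widehat K)\le(\tau\kappa^n)^{1/(n+1)}+C_0(\tau'/4)^{-4}\varepsilon<\kappa
\end{equation}
once $\varepsilon$ is small.

The timers make each relay sense the front of its predecessor where its own environment is close to $1$, and form its own front where that environment is close to $0$. This produces the factor $\kappa p'(1)/p'(0)$.

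\subsection{Choice of the parameters}

\noindent{\bf The gain.} Put $\tau_1=3\tau/(1-\kappa)$. By \eqref{eq:hyp}, we can choose $\tau\in(0,\kappa)$ and $g>1$ such that $\tau_1<1$ and
\begin{equation}\label{eq:gain}
\kappa\,p'(1-\tau_1)>g\,p'(\tau_1).
\end{equation}
Set $\ell_*=\tau/(1-\kappa^2)$, $h=\tau/(2\tau_1)$ and $R_0=1+2/(g-1)$.

\medskip\noindent{\bf The messenger.} Let $\cP$ be the profile map of the messenger, and define
\[
W^0=\cP[1-\kappa\ell_*\one_{(0,\infty)}],\qquad
W^\pm=\cP[1-\kappa\ell_*\one_{(\pm h,\infty)}],\qquad
\widetilde W_\pm=\tfrac12(W^0+W^\pm).
\]
By the strong maximum principle, $W^-<\widetilde W_-<W^0<\widetilde W_+<W^+$. All these functions are at most $\overline w:=\min\{1,e^{p(1)\xi}\}\le e^\xi$. Choose $R>R_0+1$ so large that
\begin{equation}\label{eq:gamma}
\gamma:=\tau\min_\pm\int_{-R_0-1}^{-R_0}|\widetilde W_\pm-W^0|-\tau p'(1)e^{-R}>0.
\end{equation}
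By continuity of $\cP$, there is $\varsigma\in(0,\ell_*)$ such that, on $[-R,1]$,
\begin{equation}\label{eq:slack}
\cP[1-\kappa(\ell_*+\varsigma)\one_{(h,\infty)}]>\widetilde W_+,\qquad
\cP[1-\kappa(\ell_*-\varsigma)\one_{(-h,\infty)}]<\widetilde W_-.
\end{equation}

\medskip\noindent{\bf The length of the chain.} Put $\mu_j=\frac\tau2g^{j-n}$. Choose $n$ odd and so large that
\begin{equation}\label{eq:n}
p'(\tau_1)\mu_1<\gamma,\qquad\kappa^{n-1}+\frac{n\tau'}{1-\kappa}\le\varsigma.
\end{equation}
Let $y_n=-1$, $y_{n+1}=\infty$, and $y_{j+1}-y_j=2g^{j-n}$ for $j<n$. Then $y_1>-R_0$. Write $I_j=(y_j,y_{j+1})$. Let $X_j^0$ be the midpoint of $I_j$ for $j<n$, and let $X_n^0=0$.

\medskip\noindent{\bf The limiting chain.} By Lemma~\ref{lem:limit}, the timers have limits $c_j$ that vanish for $\xi<y_j$ and satisfy $c_j=1-(1-\tau')c_{j+1}$ for $\xi>y_j$. On $I_k$, $k\ge j$, the function $c_j$ is within $n\tau'$ of $1$ if $k-j$ is even, and within $n\tau'$ of $0$ if $k-j$ is odd.

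Given a piecewise continuous function $0\le W\le\overline w$, define successively
\[
m_1=1-\tau W-(1-2\tau)c_1,\qquad m_j=1-\kappa u_{j-1}-(1-\kappa-\tau)c_j,\qquad u_j=m_j\one_{(X_j,\infty)}.
\]
Here $X_j$ is the zero of the function $w_j$ given by \eqref{eq:phase} with $(m_j,x_j)$. Quantities corresponding to $W=W^0$ carry the superscript $0$. We fix the offsets $x_j$ successively so that the front positions for $W=W^0$ are the prescribed points $X_j^0$.

For $\xi>y_j$ define also the levels
\[
\ell_1=m_1,\qquad\ell_j=1-\kappa\ell_{j-1}-(1-\kappa-\tau)c_j.
\]
They lie in $[\tau,1]$, and $m_j^0=\ell_j^0$ on $(y_j,\infty)$. On $I_k$, $k\ge j$, the level $\ell_j$ is within $\tau_1$ of $0$ if $k-j$ is even, and within $\tau_1$ of $1$ if $k-j$ is odd. Indeed, the error is at most $3\tau$ for $j=1$, and each step multiplies it by $\kappa$ and adds at most $2\tau$.

If the $c_j$ are replaced on $I_n$ by their approximate values $1$ and $0$, the recursion has the alternating solution $\ell_*,\,1-\kappa\ell_*$. Comparing with this solution and using \eqref{eq:n}, we find
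\begin{equation}\label{eq:levels}
\tau\le\ell_j\le\tau_1\ \text{ on }I_j,\qquad|\ell_n-\ell_*|\le\varsigma\ \text{ on }I_n.
\end{equation}

\subsection{Amplification}

\begin{lemma}\label{lem:amplify}
If $W\ge\widetilde W_+$ on $[-R,1]$, then $u_n\le(\ell_*+\varsigma)\one_{(h,\infty)}$. If $W\le\widetilde W_-$ on $[-R,1]$, then $u_n\ge(\ell_*-\varsigma)\one_{(-h,\infty)}$.
\end{lemma}

\begin{proof}
Define $X_j^-<X_j^0<X_j^+$ by
\[
\int_{X_j^-}^{X_j^0}\ell_j^0=\int_{X_j^0}^{X_j^+}\ell_j^0=\mu_j.
\]
By \eqref{eq:levels}, $X_j^\pm\in I_j\cap(-\infty,1)$ and $|X_n^\pm|\ge h$. Since $w_j^0(X_j^0)=0$ and $p(\ell)\le p'(\tau_1)\ell$ for $0\le\ell\le\tau_1$,
\begin{equation}\label{eq:cost}
|w_j^0(X_j^\pm)|\le p'(\tau_1)\mu_j.
\end{equation}
Call relay $j$ \emph{retarded} if
\[
u_j\le\ell_j\one_{(X_j^+,\infty)}\ \text{ on }\R,\qquad\ell_j\le\ell_j^0\ \text{ on }(y_j,1],
\]
and \emph{advanced} if
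\[
u_j\ge\ell_j\one_{(X_j^-,\infty)}\ \text{ on }\R,\qquad\ell_j\ge\ell_j^0\ \text{ on }(y_j,1].
\]

Suppose that $W\ge\widetilde W_+$ on $[-R,1]$. Since $1\le p'\le p'(1)$, definition \eqref{eq:gamma} gives $w_1(X_1^+)\le w_1^0(X_1^+)-\gamma$. This is negative by \eqref{eq:cost} and \eqref{eq:n}. Hence $X_1>X_1^+$, and relay $1$ is retarded. In the same way, $W\le\widetilde W_-$ on $[-R,1]$ gives $w_1(X_1^-)>0$, and relay $1$ is advanced.

Suppose that relay $j-1$ is retarded. Then $m_j\ge m_j^0$ on $(-\infty,1]$. On $(X_{j-1}^0,X_{j-1}^+)$ the timer $c_j$ vanishes, so $m_j=1$ and $m_j^0=1-\kappa\ell_{j-1}^0$. By \eqref{eq:levels}, \eqref{eq:cost} and \eqref{eq:gain},
\[
w_j(X_j^-)\ge-p'(\tau_1)\mu_j+\kappa p'(1-\tau_1)\mu_{j-1}>0.
\]
Thus $X_j<X_j^-$. Also $m_j\ge\ell_j$ on $(y_j,\infty)$, and $\ell_j\ge\ell_j^0$ on $(y_j,1]$. Relay $j$ is therefore advanced.

Suppose instead that relay $j-1$ is advanced. Then $m_j\le m_j^0$ on $(-\infty,1]$. On $(X_{j-1}^-,X_{j-1}^0)$ we have $m_j^0=1$ and $m_j\le1-\kappa\ell_{j-1}^0$. Hence
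\[
w_j(X_j^+)\le p'(\tau_1)\mu_j-\kappa p'(1-\tau_1)\mu_{j-1}<0,
\]
and relay $j$ is retarded.

Since $n$ is odd, relay $n$ is in the same state as relay $1$. The conclusion follows from \eqref{eq:levels}.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We build two ordered upper--lower pairs from the following trial bounds for the messenger:
\begin{itemize}
\item[$(+)$] $W_*=\widetilde W_+\one_{[-R,1]}$ and $W^*=\overline w$;
\item[$(-)$] $W_*=0$, while $W^*=\widetilde W_-$ on $[-R,1]$ and $W^*=\overline w$ elsewhere.
\end{itemize}
For a plant with offset $x$, take $\min\{1,e^{\xi-x}\}$ as the upper profile of its consumer; for the messenger put $x=0$.

Define upper and lower plant profiles in the order $T_n,\dots,T_1,U_1,\dots,U_n,W$, always with the prescribed amplitudes. The upper profile is the plant profile in the environment \eqref{eq:network} formed from the lower profiles of the competitors. The lower profile is the plant profile in the environment formed from their upper profiles, reduced further by $\varepsilon$ times the upper consumer profile. In defining the profiles of $U_1$, use $W_*$ and $W^*$ for the messenger. Finally, take each lower consumer profile to be $\cC$ of the corresponding lower plant profile.

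All these profiles are ordered by Lemma~\ref{lem:comparison}. They form a coupled pair of upper and lower solutions, in the sense of \cite[Section 2.1]{CHHLW}, provided the resulting messenger profiles satisfy
\begin{equation}\label{eq:close}
W_*\le\underline W\le\overline W\le W^*.
\end{equation}

Let $\varepsilon\to0$ with all other parameters fixed, and apply Lemma~\ref{lem:limit} successively. Both profiles of $T_j$ converge to $c_j$. Since $n$ is odd, $\overline U_n$ converges to the output $u_n$ of the limiting chain with input $W_*$. Likewise, $\underline U_n$ converges to its output with input $W^*$.

In case $(+)$, Lemma~\ref{lem:amplify}, \eqref{eq:slack} and continuity of $\cP$ give $\underline W>\widetilde W_+$ on $[-R,1]$ for small $\varepsilon$. In case $(-)$, they give $\overline W<\widetilde W_-$ there. The remaining inequalities in \eqref{eq:close} are automatic. Fix such an $\varepsilon$ for which \eqref{eq:radius} also holds.

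By the Schauder argument for coupled upper and lower solutions \cite[Lemma 2.2]{CHHLW}, each pair encloses a positive stationary solution. The upper and lower plant profiles have the same amplitudes, so both solutions have those amplitudes. They tend to $0$ at $-\infty$, and to $E^*$ at $+\infty$ by Lemma~\ref{lem:box}. The two order intervals are positively invariant by the comparison principle for coupled upper and lower solutions \cite{Pao92}. They are disjoint because $\widetilde W_-<\widetilde W_+$ on $[-R,1]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LV}]
Delete the consumers from the proofs of Theorems~\ref{thm:stable} and~\ref{thm:sharp}. Then $\widehat K=K$, and no upper bound on $s$ is needed. Waves decay exponentially at $-\infty$ because the origin is a hyperbolic equilibrium of the wave equations. For the last assertion, take $\omega=1/c$.
\end{proof}

\appendix
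\section{The comparison lemma}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
We write $(d,r)$ for the coefficients in both cases. The ratio $w=y/Y$ satisfies
\[
w_t=dw_{\xi\xi}-bw_\xi+rw(\widetilde m-m)+ry(1-w),\qquad b=s-2dY'/Y,
\]
and $b$ is bounded. Put $f=(w-1)_+$ if $\widetilde m\le m$, and $f=(1-w)_+$ if $\widetilde m\ge m$. In the weak sense,
\[
f_t\le df_{\xi\xi}-bf_\xi-ryf.
\]
The function $f$ is bounded on each set $\{\xi\ge R\}$. Suppose that $f\not\equiv0$. We claim that, for some $R$,
\begin{equation}\label{eq:sup}
M:=\sup_{\R^2}f=\sup_{\xi\ge R,\,t\in\R}f.
\end{equation}

For a plant this holds because $f\to0$ as $\xi\to-\infty$, uniformly in $t$. For a consumer, \eqref{eq:Vtail} gives $b\to-s$ and $f=O(e^{-k\xi})$ at $-\infty$, for some $k\in(0,s/d)$. Choose $R$ and $c>0$ such that $dk^2+bk\le-c$ for $\xi\le R$. Comparison on $\{\xi\le R,\ t\ge t_0\}$ yields
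\[
f(\xi,t)\le\sup_{t'}f(R,t')+Ce^{-k\xi-c(t-t_0)}.
\]
Letting $t_0\to-\infty$ proves \eqref{eq:sup}.

On $\{\xi\ge R-1\}$ we have $ry\ge c'>0$. For small $\gamma>0$, comparison on this set gives
\[
f\le M\big(e^{-\gamma(\xi-R+1)}+e^{-c'(t-t_0)}\big)\qquad(t\ge t_0).
\]
Letting $t_0\to-\infty$ and using \eqref{eq:sup}, we obtain $M\le Me^{-\gamma}$. This is a contradiction.
\end{proof}

\end{document}
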